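\documentclass[a4paper,fleqn,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\infw}[1]{\mathbf{#1}}
\newcommand{\soc}[1]{\Omega(#1)}
\newcommand{\abclsr}[1]{\mathcal{A}(#1)}

\begin{document}

\title{Minimal Subshifts in Binary Abelian Closures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The abelian closure of an infinite word $\infw{x}$ consists of the infinite
words all of whose factors are rearrangements of factors of $\infw{x}$.
Puzynina and Whiteland proved that it contains infinitely many minimal
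subshifts whenever $\infw{x}$ is binary, aperiodic, uniformly recurrent and not
Sturmian. We give a short elementary proof of their theorem, which uses neither
a division into cases nor the structure theory of Sturmian words. A further
argument shows that there are always continuum many minimal subshifts, which
answers a question of theirs.
\end{abstract}

\section{Introduction}

Two finite words are \emph{abelian equivalent} when one is obtained by
rearranging the letters of the other. Many notions of combinatorics on words
have a counterpart in which this relation takes the place of equality; see the
survey \cite{FP}. The counterpart of the shift orbit closure $\soc{\infw{x}}$
of an infinite word $\infw{x}$ is its \emph{abelian closure}
$\abclsr{\infw{x}}$.

Karhum\"aki, Puzynina and Whiteland \cite{KPW} showed that, for a uniformly
recurrent binary word, the two closures coincide precisely when the word is
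periodic or aperiodic Sturmian. Puzynina and Whiteland \cite{PW} then proved
that the abelian closure of every other aperiodic uniformly recurrent binary
word contains infinitely many minimal subshifts. This fails over three letters,
where the number of minimal subshifts can be any positive integer \cite{KPW2}.

The proof in \cite{PW} is the only earlier one we know of. It has four cases,
depending on the letter frequencies and the balance of $\infw{x}$, and each
case has its own method. The longest one uses Sturmian morphisms, standard
pairs, Rauzy graphs and the traffic cellular automaton. Open Problem~2 of
\cite{PW} asks for a shorter proof. It also asks whether there are always
uncountably many minimal subshifts. This was known when the letter frequencies
are rational or do not exist \cite{KPW}, and for some words with irrational
frequencies \cite{PW}.

In this note we settle both parts of the problem. We state the results in
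Section~\ref{sec:results} and make two elementary observations in
Section~\ref{sec:prelim}. The theorem of Puzynina and Whiteland is proved in
Section~\ref{sec:proof}. Section~\ref{sec:uncountable}, which is not needed for
that proof, treats uncountability. Section~\ref{sec:conclusions} contains
closing remarks.

\section{Background and statement of main result}\label{sec:results}

All words are over $\{0,1\}$, and positions are numbered by
$\N=\{0,1,2,\ldots\}$. The \emph{weight} of a finite word is its number of
$1$s, so abelian equivalence means equal length and equal weight. A finite or
infinite word is \emph{balanced} if the weights of any two of its factors of
the same length differ by at most one. An infinite word is \emph{aperiodic} if
it is not ultimately periodic, and \emph{uniformly recurrent} if each of its
factors occurs in all its sufficiently long factors. The \emph{Sturmian} words
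are the aperiodic balanced words \cite[Thm.~2.1.5]{Lothaire}.

A \emph{subshift} is a nonempty closed subset of $\{0,1\}^{\N}$ that is mapped
into itself by the shift $\sigma$. It is \emph{minimal} if it contains no
smaller subshift. We write $\soc{\infw{y}}$ for the subshift of the words whose
factors are all factors of $\infw{y}$. We use the standard fact that the
minimal subshifts are exactly the sets $\soc{\infw{y}}$ with $\infw{y}$
uniformly recurrent (see \cite[Ch.~1]{Lothaire}).

\begin{definition}
An infinite word belongs to the \emph{abelian closure} $\abclsr{\infw{x}}$ if
each of its factors is abelian equivalent to a factor of $\infw{x}$.
\end{definition}

Note that $\infw{y}\in\abclsr{\infw{x}}$ implies
$\soc{\infw{y}}\subseteq\abclsr{\infw{x}}$. Our main result is a new proof of
the following theorem.

\begin{theorem}[Puzynina and Whiteland \cite{PW}]\label{thm:main}
If a binary word $\infw{x}$ is aperiodic, uniformly recurrent and not Sturmian,
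then $\abclsr{\infw{x}}$ contains infinitely many minimal subshifts.
\end{theorem}

The idea is to turn a long prefix of $\infw{x}$ into a balanced word by moving
one point of its graph at a time. Every word met on the way occurs in a minimal
subshift of $\abclsr{\infw{x}}$, and consecutive words share a long factor. If
there were only finitely many minimal subshifts, we could therefore never leave
$\soc{\infw{x}}$. But $\infw{x}$ has no long balanced factors.

Several ingredients come from earlier work, although we prove what we need of
them. The description of $\abclsr{\infw{x}}$ by a corridor, and the fact that
the corridor contains a balanced word, are from \cite{KPW}. Pushing the graph
of a word towards a line is the idea of the squeezing operation of \cite{PW}.
Pointwise minima, maxima and one-point moves are familiar tools for height
functions of tilings; see \cite{Thurston} and, e.g., \cite[\S2.5]{Lammers}. The
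max--min formula in Lemma~\ref{lem:extension} is borrowed from the lattice
proof of the Stone--Weierstrass theorem \cite{Stone}.

\section{Preliminaries on admissible functions}\label{sec:prelim}

From now on $\infw{x}=x_0x_1\cdots$ is an aperiodic uniformly recurrent binary
word. Let $h(i)=x_0+\cdots+x_{i-1}$ be its \emph{graph}. Let $m(n)$ and $M(n)$
be the least and the greatest weight of a factor of $\infw{x}$ of length $n$.

\begin{definition}
Let $I$ be $\N$ or $\{0,\ldots,K\}$. A function $f\colon I\to\R$ is
\emph{admissible} if
\begin{equation}\label{eq:corridor}
f(i)+m(n)\leq f(i+n)\leq f(i)+M(n)
\qquad\text{whenever $n\geq1$ and $i,i+n\in I$.}
\end{equation}
A \emph{path} is an admissible function with integer values. The increments
$g(i+1)-g(i)$ of a path $g$ lie in $\{0,1\}$, and we denote the word they form
by $w(g)$.
\end{definition}

For example, $h$ is a path with $w(h)=\infw{x}$. Its \emph{translates}
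$i\mapsto h(i+p)+q$, where $p\in\N$ and $q\in\Z$, are paths as well.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $f$ and $f'$ are admissible on $I$ and $c\in\R$, then
$\min(f,f')$, $\max(f,f')$ and $\lfloor f+c\rfloor$ are admissible.
\item[(ii)] If $g$ is a path, then every factor of $w(g)$ is abelian equivalent
to a factor of $\infw{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three operations are monotone and commute with the addition of an
integer, so they preserve \eqref{eq:corridor}.

(ii) A factor of $w(g)$ of length $n$ has weight between $m(n)$ and $M(n)$. As
a window of length $n$ slides along $\infw{x}$, its weight changes by at most
one at each step, so it takes every integer value in this range.
\end{proof}

\begin{lemma}\label{lem:slope}
For every $K\geq1$ there is an irrational $\alpha\in(0,1)$ such that
$i\mapsto\alpha i$ is admissible on $\{0,\ldots,K\}$.
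\end{lemma}

\begin{proof}
We have $m(n)<M(n)$ for all $n\geq1$, since equality would give $x_{i+n}=x_i$
for all $i$. Cutting factors of length $nk$ into blocks of length $n$, or of
length $k$, yields
\begin{equation*}
k\,m(n)\leq m(nk)<M(nk)\leq n\,M(k).
\end{equation*}
Hence $\max_{1\leq n\leq K}m(n)/n<\min_{1\leq k\leq K}M(k)/k$. Take any
irrational $\alpha$ between these two numbers.
\end{proof}

The slope $\alpha$ is allowed to depend on $K$. This is why we never need to
ask whether $\infw{x}$ has letter frequencies, or whether they are rational.

\section{Infinitely many minimal subshifts}\label{sec:proof}

The following lemma is our source of minimal subshifts. Call a path $G$ on $\N$
\emph{local} if, for some $N$, the value $G(i)-h(i)$ is a function of the word
$x_i\cdots x_{i+N-1}$.

\begin{lemma}[Extension Lemma]\label{lem:extension}
Every path $g$ on $\{0,\ldots,K\}$ extends to a local path $G$ on $\N$. The
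word $w(G)$ is uniformly recurrent and belongs to $\abclsr{\infw{x}}$. In
particular, $w(g)$ occurs in a minimal subshift of $\abclsr{\infw{x}}$.
\end{lemma}

\begin{proof}
Let $0\leq a\leq b\leq K$. By Lemma~\ref{lem:basic}(ii), $\infw{x}$ has a
factor of length $b-a$ and weight $g(b)-g(a)$. By recurrence, this factor
occurs at a position $a+p$ with $p\geq0$. The translate
$i\mapsto h(i+p)-h(a+p)+g(a)$ then agrees with $g$ at both $a$ and $b$. Denote
it by $h_{ab}=h_{ba}$, and put
\begin{equation*}
G=\max_{0\leq a\leq K}\ \min_{0\leq b\leq K}\ h_{ab}.
\end{equation*}
This is a path on $\N$, and $w(G)\in\abclsr{\infw{x}}$, by
Lemma~\ref{lem:basic}. For $i\leq K$ we have
$\min_b h_{ab}(i)\leq h_{ai}(i)=g(i)$, with equality when $a=i$. Hence $G$
extends $g$.

Let $N$ be the largest of the shifts $p$ used. Each difference
$h_{ab}(i)-h(i)$ is a function of $x_i\cdots x_{i+N-1}$, so $G$ is local. The
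letter $G(i+1)-G(i)$ of $w(G)$ is therefore a function of $x_i\cdots x_{i+N}$.
Thus the factor of $w(G)$ at positions $i,\ldots,j$ reappears wherever
$x_i\cdots x_{j+N}$ reappears in $\infw{x}$, and this happens with bounded
gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\abclsr{\infw{x}}$ contains only finitely many minimal subshifts.
Then we can choose $L$ so large that
\begin{enumerate}
\item[(a)] no word of length $L$ occurs in two of these subshifts, and
\item[(b)] no factor of $\infw{x}$ of length at least $L$ is balanced.
\end{enumerate}
Indeed, if $X\neq X'$ are minimal subshifts, then some word occurs in $X$ but
not in $X'$, and all long enough factors of $X$ contain it. Likewise
$\infw{x}$, being aperiodic and not Sturmian, has an unbalanced factor, and all
its long enough factors contain that one.

Put $K=2L+1$ and take $\alpha$ from Lemma~\ref{lem:slope}. By
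Lemma~\ref{lem:basic}(i), the function
\begin{equation*}
g_c(i)=\min\bigl(h(i),\lfloor\alpha i+c\rfloor\bigr),\qquad 0\leq i\leq K,
\end{equation*}
is a path for every real $c$. For $c=K$ it equals $h(i)$, so its word is a
prefix of $\infw{x}$. For $c=-K$ it equals $\lfloor\alpha i\rfloor-K$, so its
word is balanced: a factor of length $n$ has weight $\lfloor\alpha n\rfloor$ or
$\lceil\alpha n\rceil$.

Let $c$ decrease from $K$ to $-K$. The value $g_c(i)$ can change only when
$\alpha i+c$ passes through an integer. This happens finitely many times and,
as $\alpha$ is irrational, never for two indices $i$ at once. We obtain a
finite sequence of paths in which consecutive terms differ at a single point,
and hence agree on $\{0,\ldots,L\}$ or on $\{L+1,\ldots,2L+1\}$. Among their
words $u_0,\ldots,u_r$, any two consecutive ones thus share a factor of
length $L$.

By Lemma~\ref{lem:extension}, each $u_j$ occurs in a minimal subshift
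$X_j\subseteq\abclsr{\infw{x}}$, and we may take $X_0=\soc{\infw{x}}$. By (a),
$X_0=X_1=\cdots=X_r$. So the balanced word $u_r$ of length $K$ is a factor of
$\infw{x}$, contrary to (b).
\end{proof}

\begin{example}
To illustrate the deformation, let $\infw{x}=01101001\cdots$ be the Thue--Morse
word, $K=7$ and $\alpha=1/\sqrt5$. The graph is lowered first at $i=5$ and then
at $i=3$. The sequence of words begins with $0110100$, $0110010$, $0101010$,
and the third word is already balanced.
\end{example}

\section{Uncountably many minimal subshifts}\label{sec:uncountable}

Deforming the whole of $\infw{x}$ continuously, instead of deforming a prefix
in finitely many steps, gives a stronger conclusion.

\begin{theorem}\label{thm:continuum}
Under the assumptions of Theorem~\ref{thm:main}, $\abclsr{\infw{x}}$ contains
continuum many minimal subshifts.
\end{theorem}

\begin{proof}
Choose $K$ such that $\infw{x}$ has no balanced factor of length $K$, and take
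$\alpha$ from Lemma~\ref{lem:slope}. By Lemma~\ref{lem:extension}, the path
$i\mapsto\lfloor\alpha i\rfloor$ on $\{0,\ldots,K\}$ extends to a local path
$G$. The prefix $v$ of length $K$ of $w(G)$ is balanced, so it does not occur
in $\infw{x}$. It occurs in $w(G)$ with bounded gaps.

For $\infw{z}=z_0z_1\cdots\in\soc{\infw{x}}$, let
$s(\infw{z})=\sum_{j\geq0}2^{-j-1}z_j$. Since $\soc{\infw{x}}$ is minimal and
$\infw{x}$ is aperiodic, $\soc{\infw{x}}$ contains no ultimately periodic word.
Hence $s$ is a continuous injection of $\soc{\infw{x}}$ into $(0,1)$. Write
$s_i=s(\sigma^i\infw{x})$. The function
\begin{equation*}
i\mapsto h(i)+s_i=\sum_{j\geq0}2^{-j-1}h(i+j)
\end{equation*}
is a weighted average of translates of $h$, so it is admissible. By
Lemma~\ref{lem:basic},
\begin{equation*}
G_c(i)=\min\bigl(G(i),\,h(i)+\lfloor s_i+c\rfloor\bigr)
\end{equation*}
is a path on $\N$ for every real $c$, and $\infw{y}_c=w(G_c)$ belongs to
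$\abclsr{\infw{x}}$. As $G$ is local, $|G-h|$ is bounded by an integer $B$.
Then $G_{-B}=h-B$ and $G_B=G$, so $\infw{y}_{-B}=\infw{x}$ and
$\infw{y}_B=w(G)$.

\begin{claim}\label{claim:ur}
The word $\infw{y}_c$ is uniformly recurrent for all but countably many $c$.
\end{claim}

\begin{proof}
Assume that no $s_i+c$ is an integer; this excludes countably many $c$. Fix
$n$. If the prefix of $\infw{x}$ of length $T>n$ occurs at position $p$, then
$|s_{p+i}-s_i|\leq2^{n-T}$ for $i\leq n$. So, once $T$ is large enough, all
such $p$ and all $i\leq n$ satisfy
\begin{equation*}
\lfloor s_{p+i}+c\rfloor=\lfloor s_i+c\rfloor,\qquad
(G-h)(p+i)=(G-h)(i),\qquad x_{p+i}=x_i.
\end{equation*}
The prefix of $\infw{y}_c$ of length $n$ therefore occurs in $\infw{y}_c$ at
all these positions $p$, and they have bounded gaps.
\end{proof}

Let $d(c)=\limsup_{n\to\infty}\frac1n\max_u|u|_v$, where $u$ ranges over the
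factors of $\infw{y}_c$ of length $n$, and $|u|_v$ counts the occurrences of
$v$ in $u$. This number depends only on $\soc{\infw{y}_c}$. By the choice of
$v$, we have $d(-B)=0<d(B)$.

\begin{claim}\label{claim:cont}
The function $d$ is continuous.
\end{claim}

\begin{proof}
Fix an integer $R\geq1$. For $1\leq r\leq R$, the continuous function
$\infw{z}\mapsto s(\sigma^r\infw{z})-s(\infw{z})$ takes no integer value on the
compact set $\soc{\infw{x}}$, because $\sigma^r\infw{z}\neq\infw{z}$. So there
is $\delta>0$ such that $s_{i+r}-s_i$ is at distance at least $\delta$ from
$\Z$ for all $i\in\N$ and $1\leq r\leq R$.

Let $c<c'<c+\delta$. If $G_c(i)\neq G_{c'}(i)$, then $s_i\in[-c',-c)+\Z$. Any
two such indices $i$ are thus more than $R$ apart. Each of them affects the
factors of length $K$ at no more than $K+1$ positions. Hence, if $u$ and $u'$
are the factors of length $n$ at the same position of $\infw{y}_c$ and
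$\infw{y}_{c'}$, then $|u|_v$ and $|u'|_v$ differ by at most $(K+1)(n/R+1)$. It
follows that $|d(c)-d(c')|\leq(K+1)/R$. Since $R$ was arbitrary, $d$ is
continuous.
\end{proof}

By Claim~\ref{claim:cont}, $d$ takes every value in $[0,d(B)]$. By
Claim~\ref{claim:ur}, all but countably many of these values are taken at a
parameter $c$ for which $\soc{\infw{y}_c}$ is minimal. Different values come
from different subshifts, and the theorem follows.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

The proof of Theorem~\ref{thm:main}, together with
Theorem~\ref{thm:continuum}, resolves Open Problem~2 of \cite{PW}. The
Extension Lemma also shows that the uniformly recurrent words are dense in
$\abclsr{\infw{x}}$.

The method relies on the binary alphabet: a word is encoded by a single
integer-valued function, and the corridor condition survives taking minima and
maxima. It does not address Open Problem~1 of \cite{PW}, which asks for the
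non-binary words satisfying $\abclsr{\infw{x}}=\soc{\infw{x}}$. Nor have we
considered the question in \cite{PW} about the entropy of binary abelian
closures.

\end{document}
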